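\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathcal A}
\newcommand{\Pol}{\mathcal P}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Discrete symplectic ensembles on a half line]{Classical discrete symplectic ensembles on a half line: skew orthogonal polynomials and interlacing with the unitary kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

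\begin{abstract}
For classical weights on a linear or exponential lattice, Forrester and Li showed that the kernel of the discrete symplectic ensemble is obtained from the unitary kernel by a rank one perturbation. We strengthen this inter-relation in two ways. First, their formulas are extended to classical weights with a jump. This gives a product formula for the generating function of the number of particles in a half line. Second, we prove that on every half line the spectra of the two kernels interlace: the $k$-th eigenvalue for $N$ symplectic particles lies between the $2k$-th eigenvalue for $2N$ unitary particles on the open half line and the $(2k-1)$-th on the closed half line. The results hold for every $N$ and every classical weight, including those on finite quadratic and $q$-quadratic lattices. The interlacing rests on a duality which exchanges the number of particles with the end point of the half line. Examples show that it fails for general intervals.
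\end{abstract}

\maketitle

\section{Introduction}

\subsection{Discrete ensembles with unitary and symplectic symmetry}
Consider a lattice of real sites $x_i$, labelled in increasing order, and call the pair $(x_i,x_{i+1})$ the edge $i$. Write $\Delta(y_1,\dots,y_n)=\prod_{j<k}(y_k-y_j)$. Given weights $\rho_i>0$ on the sites, the discrete unitary ensemble of $n$ particles has the probability density function (PDF)
\begin{equation}\label{UE}
\frac1{\tilde Z_n}\prod_{l=1}^n\rho_{i_l}\;\Delta(x_{i_1},\dots,x_{i_n})^2,\qquad i_1<\dots<i_n .
\end{equation}
Let $p_j$ be the monic orthogonal polynomials for $(f,g)_\rho=\sum_i\rho_if(x_i)g(x_i)$, and put $h_j=(p_j,p_j)_\rho$. Then \eqref{UE} is a determinantal point process with the Christoffel-Darboux kernel $K_n(x,y)=\sum_{j<n}p_j(x)p_j(y)/h_j$.

Given weights $\omega_i>0$ on the edges, the discrete symplectic ensemble of $N$ particles has the PDF
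\begin{equation}\label{SE}
\frac1{Z_N}\prod_{l=1}^N\omega_{i_l}\;\Delta(x_{i_1},x_{i_1+1},\dots,x_{i_N},x_{i_N+1}),\qquad i_1<\dots<i_N .
\end{equation}
Its particles occupy pairwise disjoint edges. On the linear lattice this is the ensemble of Borodin and Strahov \cite{BS}, and on the exponential lattice it is that of Forrester and Li \cite{FL}. The associated skew inner product is
\[
\langle f,g\rangle_\omega=\sum_i\omega_i\big(f(x_i)g(x_{i+1})-f(x_{i+1})g(x_i)\big).
\]
Let $Q_j$ be monic skew orthogonal polynomials, so that the only non-zero products are $\langle Q_{2m},Q_{2m+1}\rangle_\omega=-\langle Q_{2m+1},Q_{2m}\rangle_\omega=u_m$. Then \eqref{SE} is a Pfaffian point process, whose $2\times2$ matrix kernel consists of the values at the ends of two edges of
\[
S_N(x,y)=\sum_{m=0}^{N-1}\frac{Q_{2m}(x)Q_{2m+1}(y)-Q_{2m+1}(x)Q_{2m}(y)}{u_m}.
\]

\subsection{Inter-relations between the two ensembles}
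The two inner products are linked by the operator
\begin{equation}\label{A}
\A f(x_i)=\frac{\omega_if(x_{i+1})-\omega_{i-1}f(x_{i-1})}{\rho_i},\qquad \langle g,f\rangle_\omega=(g,\A f)_\rho ,
\end{equation}
where a missing edge has weight zero. For classical weights (Definition \ref{classical}) it raises the degree of a polynomial by at most one. Being skew symmetric, it then satisfies
\begin{equation}\label{tri}
\A p_j=-\frac{c_j}{h_{j+1}}p_{j+1}+\frac{c_{j-1}}{h_{j-1}}p_{j-1},\qquad c_j=\langle p_j,p_{j+1}\rangle_\omega .
\end{equation}
Put $\gamma_j=c_j/h_{j+1}$. The main result of \cite{FL} may be stated as $u_m=c_{2m}$, $Q_{2m+1}=p_{2m+1}$, $\A Q_{2m}=-\gamma_{2m}p_{2m+1}$ and
\begin{equation}\label{rank1}
\A^{(y)}S_N(x,y)=K_{2N}(x,y)-\frac{\gamma_{2N-1}}{u_{N-1}}Q_{2N-2}(x)\,p_{2N}(y).
\end{equation}
The continuous prototypes are in \cite{AFNM,Wi}. Rank one formulas for the Meixner and Charlier weights were first found in \cite{BS}, and the case of orthogonal symmetry on the exponential lattice was later treated in \cite{LSYF}.

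The law of an individual particle depends on the restriction of the kernel to a half line. Fix a site $x_s$. Let $\mathcal N_s$ be the number of particles of \eqref{SE} on the edges $i<s$. Let $\mathcal M_s$ be the number of particles of \eqref{UE}, with $n=2N$, on the sites $i<s$. With $\xi=1-z$ throughout, write
\begin{equation}\label{GU}
G_s(z)=\E z^{\mathcal N_s}=\prod_{k=1}^N\big(1-\xi\mu_k(s)\big),\qquad
U_s(z)=\E z^{\mathcal M_s}=\prod_{j=1}^{2N}\big(1-\xi\lambda_j(s)\big).
\end{equation}
Here $U_s$ and $G_s^2$ are the Fredholm determinants of the two restricted kernels; see \cite{Fo,BS}. Thus, apart from zeros, $1\ge\lambda_1(s)\ge\dots\ge\lambda_{2N}(s)\ge0$ is the spectrum of the unitary kernel, and the $\mu_k(s)$, each taken twice, form the spectrum of the symplectic kernel. Neither the symplectic kernel nor the perturbation in \eqref{rank1} is self-adjoint. So \eqref{rank1} by itself gives no comparison of the two spectra.

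Some comparisons are known in the continuous case. In the bulk scaling limit, the symplectic generating function is the mean of the Fredholm determinants of the even and odd sine kernels \cite{Me}. Tracy and Widom \cite{TW} reduced the Gaussian symplectic gap probability to the unitary one and terms attached to the end points. Forrester and Rains \cite{FR} obtained both classical ensembles from orthogonal ones by superposition and decimation. Skew orthogonal polynomials for a truncated Gaussian weight were studied in \cite{MPS}.

Our aim is to carry the inter-relation \eqref{rank1} over to half lines. In Theorem \ref{jump} we multiply the weights to the left of $x_s$ by $z$, and show that the formulas of \cite{FL} persist once an explicit projection is inserted. The result of \cite{FL} is the case $z=1$, and the normalisations give a product formula for $G_s(z)$. Our main result, Theorem \ref{main}, is the interlacing
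\begin{equation}\label{inter}
\lambda_{2k}(s)\le\mu_k(s)\le\lambda_{2k-1}(s+1),\qquad k=1,\dots,N,
\end{equation}
valid for every classical weight, every $N$ and every $s$. It gives bounds with absolute constants (Corollary \ref{cor}). For instance, the sum of two independent copies of $\mathcal N_s$ lies stochastically between $\mathcal M_s-1$ and $\mathcal M_{s+1}+1$. Section \ref{examples} shows that both end points $s$ and $s+1$ are needed in \eqref{inter}, and that half lines cannot be replaced by arbitrary intervals.

\section{Preliminary: Pfaffians and classical weights}
We write $\Pol_n$ for the real polynomials of degree at most $n$, and $[x^n]g$ for the coefficient of $x^n$ in $g$. A finite lattice has the sites $x_0<\dots<x_M$. We begin with some standard identities, which hold for weights of either sign.

\begin{proposition}\label{heine}
We have $Z_N=\Pf[\langle x^j,x^k\rangle_\omega]_{j,k=0}^{2N-1}$. Denote by $W(I)$ and $\tilde W(I)$ the unnormalised weights of a configuration $I$ in \eqref{SE} and \eqref{UE}, and put
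\[
R_m(x)=\sum_{|I|=m}W(I)\prod_{i\in I}(x-x_i)(x-x_{i+1}),\qquad
\psi_m(x)=\sum_{|I|=m}\tilde W(I)\prod_{i\in I}(x-x_i).
\]
Then $\langle R_m,g\rangle_\omega=Z_{m+1}[x^{2m+1}]g$ for $g\in\Pol_{2m+1}$, and $(\psi_m,g)_\rho=\tilde Z_{m+1}[x^m]g$ for $g\in\Pol_m$.
\end{proposition}

\begin{proof}
The first statement is de Bruijn's formula \cite{dB}, and the last is Heine's formula \cite[Ch.~5]{Fo}. Each summand of $R_m$ contains a Vandermonde determinant with the extra column $(x^j)_{j\le2m}$. Expand along this column and apply de Bruijn's formula. Pairing the result with $x^k$ gives the expansion of the Pfaffian with indices $0,\dots,2m,k$. This is $0$ for $k\le2m$ and $Z_{m+1}$ for $k=2m+1$.
\end{proof}

\begin{definition}\label{classical}
On a finite lattice, positive weights $(\rho,\omega)$ are \emph{classical} if $\A\Pol_n\subset\Pol_{n+1}$ for all $n<M$.

We also admit the infinite lattices of \cite{FL}. These consist of consecutive points of $\mathbb Z$, or of $\zeta_-q^{\mathbb Z}\cup\zeta_+q^{\mathbb Z}$ with $0<q<1$ and $\zeta_-<0<\zeta_+$. Here we require that $\rho$ has finite moments, that the summation by parts in \eqref{A} leaves no boundary term for polynomials, and that the Pearson-type equation holds. The latter means that $\A f(x)$ equals respectively
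\[
\sigma_+(x)f(x+1)-\sigma_-(x)f(x-1),\qquad \frac{\sigma_+(x)f(x/q)-\sigma_-(x)f(qx)}{x},
\]
where $\sigma_\pm\in\Pol_2$ and the coefficient of a missing neighbour vanishes. In the first case $[x^2]\sigma_+=[x^2]\sigma_-$, and in the second $\sigma_+(0)=\sigma_-(0)$.
\end{definition}

The finite case contains the Hahn and Krawtchouk weights and their $q$-analogues. It also contains the dual Hahn, Racah and $q$-Racah weights, whenever the lattice is monotone and the coefficients of the difference equation are positive. Indeed $\A$ is then the commutator of the difference operator with $x$, as observed by Koornwinder \cite{Ko07}. We need the converse, for which we follow \cite{Ko07}, and the resulting duality of Leonard \cite{Le}.

\begin{proposition}\label{dual}
For classical weights all $c_j$ are positive (with $j<M$ if the lattice is finite). In the finite case put $\theta_j=\gamma_0+\dots+\gamma_{j-1}$, so that $\theta_0<\dots<\theta_M$. There are polynomials $\pi_i$ of exact degree $i$ such that
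\[
p_j(x_i)=p_j(x_0)\,\pi_i(\theta_j),\qquad 0\le i,j\le M .
\]
\end{proposition}

\begin{proof}
By \eqref{tri} we have $Z_{m+1}=c_0c_2\cdots c_{2m}$, so each $c_{2m}$ is positive. The monic polynomial $R_m/Z_m$ is skew orthogonal to $p_1,p_3,\dots,p_{2m-1}$. Hence its coefficient of $p_0$ is $\prod_{j<m}c_{2j+1}/c_{2j}$. If there are more than $2m$ sites, $R_m$ is non-negative and not identically zero on the lattice, so this coefficient is positive. Thus each $c_{2j+1}$ is positive.

Now define the symmetric operator
\[
Lf(x_i)=\frac1{\rho_i}\Big(\omega_i\frac{f(x_{i+1})-f(x_i)}{x_{i+1}-x_i}-\omega_{i-1}\frac{f(x_i)-f(x_{i-1})}{x_i-x_{i-1}}\Big).
\]
We have $L1=0$ and $L(xf)-xLf=\A f$. By induction $Lx^j+\theta_jx^j\in\Pol_{j-1}$, and so $Lp_j=-\theta_jp_j$. This is a three term recurrence in $i$, which defines the $\pi_i$.
\end{proof}

The next lemma reduces inequalities between the $\mu_k$ and $\lambda_j$ to finite lattices. Its last step is the limit from $q$-Racah to big $q$-Jacobi weights found in \cite{Ko11}.

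\begin{lemma}\label{limit}
For a classical weight on an infinite lattice, the triple $(G_s,U_s,U_{s+1})$ is a limit of such triples for classical weights on finite lattices.
\end{lemma}

\begin{proof}
In each step below, the masses $\rho_i$ and $\omega_i(x_{i+1}-x_i)$ converge site by site, and are dominated by a sequence with finite moments. This suffices.

\emph{Linear lattice.} If $\sigma_\pm$ have degree two then $\rho_{i+1}/\rho_i=1+O(1/|i|)$, and some moment is infinite. So their degrees are at most one. Positivity and the finiteness of the moments then give, after a reflection, translation and scaling, the sites $0,1,\dots$ with $\sigma_-=x$ and $\sigma_+=cx+b$, where $0\le c<1$. Multiply $\sigma_+$ by $1-x/M$ and $\sigma_-$ by $1-cx/M$. This gives a classical weight on $\{0,\dots,M\}$. It multiplies $\rho_i$ by $\prod_{j<i}(M-j)/(M-cj-c)$, which is uniformly bounded and tends to $1$.

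\emph{Exponential lattice.} Write $\rho=|x|r(x)$, so that $r(qx)\sigma_+(qx)=r(x)\sigma_-(x)$. If the lattice is unbounded, finiteness of the moments forces $\deg\sigma_+<\deg\sigma_-$. If it is unbounded on both sides, then $\sigma_+$ is moreover constant by positivity. For each unbounded side multiply $\sigma_+$ by $1-x/y$, with $y=\zeta_\pm q^{-M}$. This cuts the lattice at $y$ and multiplies $r$ by the bounded factor $(qx/y;q)_\infty\to1$. We may therefore assume that the lattice is bounded and accumulates at $0$.

Suppose it lies on one side of $0$, and scale it to be $\{q^j\}_{j\ge0}$. If $\sigma_\pm(0)\ne0$, then $\omega$ has a non-zero limit at $0$ and there is a boundary term. Hence we may take $\sigma_+=x(1-x)$ and $\sigma_-=x(\kappa+bx)$, where $0\le\kappa<1$ since $\rho$ is summable. With $y=q^M$, replace these by $(x-\kappa y)(1-x)$ and $(x-y)(\kappa+bx)$. This cuts the lattice at $y$ and multiplies $\rho$ by the bounded factor $(qy/x;q)_\infty/(\kappa y/x;q)_\infty\to1$.

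Finally, suppose the end points are $\alpha<0$ and $1$, so that we may take $\sigma_+=(1-x)(1-x/\alpha)$. On each side of $0$, $r(x)$ is a multiple of $\prod_{j\ge0}\sigma_+(q^{j+1}x)/\sigma_-(q^jx)$. The two multiples agree because there is no boundary term, and we take them to be $1$. For $0\le i\le M$ put $y=q^{M-i}$, $y'=\alpha q^i$ and
\[
x_i=y+y',\qquad\rho_i=(y-y')r(y)r(y'),\qquad\omega_i=\sigma_+(y)\sigma_-(y')r(y)r(y').
\]
Then
\[
\A f(x_i)=\frac{\sigma_+(y)\sigma_-(y')f(y/q+qy')-\sigma_-(y)\sigma_+(y')f(qy+y'/q)}{y-y'} .
\]
The product $yy'$ is constant, and the numerator is antisymmetric in $y,y'$, of degree at most $\deg f+2$ in each. So these weights are classical. The masses are $O(q^i+q^{M-i})$, and they tend to the required ones for fixed $i$ or fixed $M-i$.
\end{proof}

\section{Classical weights with a jump: skew orthogonal polynomials and kernels}
Let $\rho^{(s)}$ and $\omega^{(s)}$ be obtained by multiplying $\rho_i$ and $\omega_i$ by $z$ for $i<s$. Their partition functions are $\tilde Z_{2N}U_s(z)$ and $Z_NG_s(z)$. Suppose that $\{s,s'\}=\{t-1,t\}$, in either order. Summation by parts gives
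\begin{equation}\label{key}
\langle g,f\rangle_{\omega^{(s)}}=(g,\A f)_{\rho^{(t)}}+\xi\,\omega_{t-1}\,g(x_s)f(x_{s'}).
\end{equation}
Indeed the coefficients of $g(x_i)$ in the two inner products agree for $i\ne s$, and on the left the coefficient of $g(x_s)$ is $\omega_sf(x_{s+1})-z\omega_{s-1}f(x_{s-1})$.

In this section the weights are classical and there are more than $2N$ sites. We take $z>0$, and we also allow $z=0$ if at least $2N$ sites lie to the right of $x_s$. A hat marks the quantities $p_j,h_j,K_n,Q_j,u_m,S_N$ formed with the weights $\rho^{(s)},\omega^{(s)}$.

Since all $\gamma_j$ are non-zero, $\A$ maps $\Pol_{n-1}$ bijectively onto a hyperplane of $\Pol_n$ for $n\le2N$. By \eqref{tri} this hyperplane is the kernel of the linear functional $\ell$ specified by
\[
\ell(p_{2j+1})=0,\qquad \ell(p_{2j})=h_{2j}\prod_{i<j}\frac{c_{2i}}{c_{2i+1}} .
\]
Note that $\ell$ depends on neither $s$ nor $z$. Define
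\[
\Lambda_n=\ell\big(\hat K_n(\cdot,x_s)\big),\qquad \Pi_ng=g-\frac{\ell(g)}{\Lambda_n}\hat K_n(\cdot,x_s).
\]

\begin{theorem}\label{jump}
We have $\Lambda_n\ne0$ for $1\le n\le2N$. For $m<N$ the skew orthogonal polynomials can be chosen so that
\begin{align*}
\A\hat Q_{2m}&=-\gamma_{2m}\,\Pi_{2m+1}\hat p_{2m+1},\\
\A\hat Q_{2m+1}&=\Pi_{2m+1}\Big(\frac{\hat u_m}{\hat h_{2m}}\hat p_{2m}-\gamma_{2m+1}\hat p_{2m+2}\Big),\qquad
\hat u_m=\gamma_{2m}\hat h_{2m+1}\frac{\Lambda_{2m+2}}{\Lambda_{2m+1}} .
\end{align*}
Moreover
\begin{align}
\A^{(y)}\hat S_N(x,y)&=\Pi^{(y)}_{2N}\Big(\hat K_{2N}(x,y)-\frac{\gamma_{2N-1}}{\hat u_{N-1}}\hat Q_{2N-2}(x)\,\hat p_{2N}(y)\Big),\label{jumpS}\\
G_s(z)&=\prod_{m=0}^{N-1}\frac{\hat h_{2m+1}}{h_{2m+1}}\,\frac{\Lambda_{2m+2}}{\Lambda_{2m+1}} .\label{product}
\end{align}
\end{theorem}

\begin{proof}
We use \eqref{key} with $t=s$. Suppose $\Lambda_n=0$. Then $\hat K_n(\cdot,x_s)=\A f$ for some non-zero $f\in\Pol_{n-2}$. By \eqref{key} there is a constant $\kappa$ with $\langle g,f\rangle_{\omega^{(s)}}=\kappa g(x_s)$ for all $g\in\Pol_{n-1}$. Taking $g=f$ shows that $\kappa=0$ or $f(x_s)=0$. In the first case the skew inner product is degenerate on both $\Pol_{n-2}$ and $\Pol_{n-1}$. In the second it is degenerate on both $(x-x_s)\Pol_{n-3}$ and $(x-x_s)\Pol_{n-2}$. In each case one of the two spaces has even dimension $2j$. Its Pfaffian is respectively $Z_j$ with $j\le N$, or $R_j(x_s)$ with $j\le N-1$, formed with $\omega^{(s)}$. These are positive, which is a contradiction.

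Next, let $f$ and $F$ be polynomials such that $\A f-F\in\Pol_{n-1}$ and $\langle g,f\rangle_{\omega^{(s)}}=(g,F)_{\rho^{(s)}}$ for all $g\in\Pol_{n-1}$. Then \eqref{key} shows that $\A f-F$ is a multiple of $\hat K_n(\cdot,x_s)$. Applying $\ell$ determines the multiple, and gives $\A f=\Pi_nF$. We use this three times, with $F$ the polynomial to which the projection is applied in the statement.
\begin{itemize}
\item For $f=\hat Q_{2m}$ and $n=2m+1$ we have $\langle g,f\rangle_{\omega^{(s)}}=0$, and $F=-\gamma_{2m}\hat p_{2m+1}$.
\item For $f=\hat Q_{2m+1}$ and $n=2m+1$ we have $\langle g,f\rangle_{\omega^{(s)}}=\hat u_m[x^{2m}]g$. Here we first add a multiple of $\hat Q_{2m}$ to $f$, so that $\A f$ has no component along $\hat p_{2m+1}$.
\item For $f=\hat S_N(x,\cdot)$ and $n=2N$ we have $\langle g,f\rangle_{\omega^{(s)}}=g(x)$.
\end{itemize}
In each case $\A f-F\in\Pol_{n-1}$ follows by comparing leading terms.

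For the normalisation take $g=(x-x_s)x^{2m}$. By \eqref{key},
\[
\hat u_m=-\langle g,\hat Q_{2m}\rangle_{\omega^{(s)}}=\gamma_{2m}\,(g,\Pi_{2m+1}\hat p_{2m+1})_{\rho^{(s)}} .
\]
Since $g-\hat p_{2m+1}\in\Pol_{2m}$, we have $(g,\hat K_{2m+1}(\cdot,x_s))_{\rho^{(s)}}=-\hat p_{2m+1}(x_s)$. Hence
\[
\hat u_m=\gamma_{2m}\Big(\hat h_{2m+1}+\frac{\ell(\hat p_{2m+1})\hat p_{2m+1}(x_s)}{\Lambda_{2m+1}}\Big)=\gamma_{2m}\hat h_{2m+1}\frac{\Lambda_{2m+2}}{\Lambda_{2m+1}} .
\]
Finally $G_s=\prod_m\hat u_m/c_{2m}$, which is \eqref{product}.
\end{proof}

\begin{remark}
At $z=1$ the last term of \eqref{key} vanishes, so $\A f=F$ in the proof. The projections then act trivially, and \eqref{jumpS} reduces to \eqref{rank1}. At $z=0$, formula \eqref{product} gives the law of the leftmost particle in terms of the orthogonal polynomials of the truncated weight. For classical weights, truncations of this kind are related to discrete Painlev\'e equations \cite{BB}.
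\end{remark}

\section{The symplectic ensemble with a general weight}
Here we prove an auxiliary result, which will be applied both to \eqref{SE} and to its dual. For continuous ensembles, the reality of the zeros of the generating function was observed numerically in \cite{Ka,FK} and discussed in \cite{FLe}; see also \cite{Ind} for representations of counts by independent Bernoulli variables. We need a lattice version together with monotonicity in $s$, and so we include a proof.

\begin{proposition}\label{real}
Consider any positive weights $\omega_i$ on any finite lattice with at least $2N$ sites. The $\mu_k(s)$ are real and lie in $[0,1]$. Arranged in decreasing order, they satisfy $\mu_k(s)\le\mu_k(s+1)$ for $0\le s<M$.
\end{proposition}

The proof uses the following construction.

\begin{lemma}\label{sign}
Let $f$ be a non-zero real polynomial vanishing at $x_s$ and $x_{s+1}$. There is a real polynomial $g$ of exact degree $\deg f-2$ such that
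\[
w_i:=f(x_i)g(x_{i+1})-f(x_{i+1})g(x_i)
\]
satisfies $w_i\le0$ for $i<s$ and $w_i\ge0$ for $i>s$.
\end{lemma}

\begin{proof}
Move the real zeros of $f$ slightly, so that none is a site and two of them, $\alpha$ and $\beta$, lie in $(x_s,x_{s+1})$. We construct $g$ for the perturbed $f$. It will have a fixed leading coefficient and bounded zeros, so the lemma follows by passing to a subsequence.

For each edge $i\ne s$ with $f(x_i)f(x_{i+1})<0$, choose a zero $\zeta_i\in(x_i,x_{i+1})$ of $f$. Let $\eta_i$ be the end of this edge which is nearer to $\beta$. Put
\[
H(x)=\frac1{x-\beta}\prod_i\frac{x-\eta_i}{x-\zeta_i},\qquad r(x)=\frac{H(x)}{x-\alpha},\qquad g=-fr .
\]
Then $w_i=f(x_i)f(x_{i+1})\big(r(x_i)-r(x_{i+1})\big)$, and $r\ge0$ at every site. The poles and zeros of $H$ alternate. So its residues are positive, and it decreases between poles.

Let $i>s$. If $f(x_i)f(x_{i+1})<0$ then $r(x_i)=0$, and so $w_i\ge0$. Otherwise $H$ has no pole on the edge, and $0\le H(x_{i+1})<H(x_i)$. Hence $r(x_{i+1})\le r(x_i)$, and again $w_i\ge0$. For $i<s$ we have in the same way either $r(x_{i+1})=0$, or $H(x_{i+1})<H(x_i)\le0$. Both give $w_i\le0$.
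\end{proof}

\begin{proof}[Proof of Proposition \ref{real}]
The statement is preserved under limits. By appending edges of small weight, we may assume that at least $4N^2$ sites lie on each side of the edge $s$. Separate the configurations according to whether this edge is occupied:
\[
Z_NG_s=F_0+\omega_sF_1,\qquad Z_NG_{s+1}=F_0+z\,\omega_sF_1 .
\]
The polynomials $F_0,F_1$ have degrees $N,N-1$ and positive coefficients. We claim that their zeros are real and interlace strictly.

First, they have no common zero $z<0$. For such a $z$, consider the skew form on $\Pol_{2N-1}$ with the weights $\omega^{(s)}$, omitting the edge $s$. Its Pfaffian is $F_0=0$, so its radical has even dimension at least $2$. If the dimension is $2$, then $F_1$ is a non-zero multiple of the determinant of the evaluations at $x_s,x_{s+1}$ on the radical. So in every case the radical contains some $f\ne0$ vanishing at $x_s$ and $x_{s+1}$. With $g$ from Lemma \ref{sign} we get
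\[
z\sum_{i<s}\omega_iw_i+\sum_{i>s}\omega_iw_i=0 .
\]
Every term is non-negative, so all $w_i$ vanish. There are $2N$ consecutive sites at which $f\ne0$, and on these $g/f$ is constant. Thus $g$ is a multiple of $f$, contrary to $\deg g=\deg f-2$.

It follows that the weights for which the claim holds form an open and closed subset of the connected set of positive weights. To see that it is non-empty, take $\omega_i=T^{|i-s|}$ with $T\to\infty$, and put $m=M-1-s$. The coefficient of $z^k$ in $F_0$ has exact order $T^{k(s-k+1)+l(m-l+1)}$ with $l=N-k$. For $F_1$ the same holds with $l=N-1-k$. For large $T$ the zeros are therefore real. The $k$-th ones have order $T^{m-s-2N+4k-2}$ and $T^{m-s-2N+4k}$ respectively, so they interlace. This proves the claim.

Let $a_k$ and $b_k$ be the zeros of $F_0$ and $F_1$, and complete them to
\[
0=b_0>a_1>b_1>\dots>a_N>b_N=-\infty .
\]
The function $F_1/F_0$ takes every negative value on $(b_k,a_k)$, and $zF_1/F_0$ does so on $(a_k,b_{k-1})$. So the $k$-th zero of $G_s$ lies in the first interval and that of $G_{s+1}$ in the second. A zero $z$ corresponds to $\mu=1/(1-z)$, and the result follows.
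\end{proof}

\section{Spectra of the unitary and symplectic kernels}
Until Section \ref{S53} the weights are classical, the lattice is finite, and $n=2N\le M$. Fix $v<0$. For a non-zero polynomial $F(z)$, let $\nu(F)$ be the number of its zeros in $[v,0]$, counted with multiplicity, and let $\ord F$ be its order of vanishing at $0$. Thus $\nu(G_s)$ and $\nu(U_s)$ count the $\mu_k(s)$ and the $\lambda_j(s)$ which are at least $1/(1-v)$.

The comparison goes through a third polynomial. Let $Y_s(z)$ be the value $R_{N-1}(x_s)$ for the weights $\omega^{(s)}$. It is a sum over configurations of $N-1$ edges which avoid $x_s$. It has non-negative coefficients, and it is not identically zero because $n\le M$.

\subsection{A partial fraction expansion}

\begin{proposition}\label{stieltjes}
Let $\{s,s'\}=\{t-1,t\}$ with $1\le t\le M$. Then
\begin{equation}\label{pf}
\frac{G_{s'}(z)Y_s(z)}{U_t(z)}=\kappa+\sum_j\frac{r_j}{z-z_j},\qquad\kappa\ge0,\quad r_j\ge0,\quad z_j\le0 .
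\end{equation}
Moreover, for $1\le s<M$ the polynomials $U_s$ and $U_{s+1}$ have no common negative zero.
\end{proposition}

\begin{proof}
Let $\psi$ be the polynomial $\psi_{n-1}$ of Proposition \ref{heine} for the weight $\rho^{(t)}$, and put $\psi_\infty=[x^{n-1}]\psi$. Take $z<0$ and $x\in\{x_{t-1},x_t\}$. Each of the $n-1$ particles contributes to $\psi(x)$ a non-positive factor, namely $z(x-x_i)$ if $i<t$ and $x-x_i$ otherwise. Some configuration avoids $x$, and $n-1$ is odd. Hence
\begin{equation}\label{neg}
\psi(x_{t-1})<0,\qquad\psi(x_t)<0 .
\end{equation}

Now let $z<0$ be a zero of $U_t$. Then $\psi$ is orthogonal to $\Pol_{n-1}$ with respect to $\rho^{(t)}$. Differentiating $(\psi,\psi)_{\rho^{(t)}}=\tilde Z_nU_t\psi_\infty$ at this point gives
\[
\tilde Z_nU_t'(z)\,\psi_\infty=\sum_{i<t}\rho_i\psi(x_i)^2>0 .
\]
In particular the zero is simple.

Let $R$ be the polynomial $R_{N-1}$ for the weights $\omega^{(s')}$. Then $R(x_s)=Y_s$, since configurations containing the edge $t-1$ do not contribute. Also $\A R\in\Pol_{n-1}$. Apply \eqref{key}, with $s$ and $s'$ interchanged, to $g=\psi$ and $f=R$. By Proposition \ref{heine} this gives
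\[
Z_NG_{s'}(z)\,\psi_\infty=-\xi\,\omega_{t-1}\,\psi(x_{s'})\,Y_s(z).
\]
With \eqref{neg}, the last two formulas show that the residue $G_{s'}Y_s/U_t'$ is non-negative.

It remains to consider $z=0$ and $z=\infty$. Counting the sites available on each side gives
\begin{align*}
2\deg G_{s'}&\le s'+1,&2(N-\ord G_{s'})&\le M+1-s',\\
2\deg Y_s&\le s,&2(N-1-\ord Y_s)&\le M-s .
\end{align*}
As $s+s'+1=2t$, the product $G_{s'}Y_s$ has degree at most $\min(n-1,t)$ and order at least $n+t-M-2$. On the other hand $U_t$ has degree $\min(n,t)$ and order $\max(0,n+t-M-1)$. So the quotient is bounded at infinity and has at most a simple pole at $0$. It is positive for $z>0$, so its limit at infinity and its residue at $0$ are non-negative. This proves \eqref{pf}.

Finally, let $\psi$ and $\tilde\psi$ belong to $t=s$ and $t=s+1$. At a common negative zero of $U_s$ and $U_{s+1}$ we would have
\[
0=(\psi,\tilde\psi)_{\rho^{(s)}}-(\psi,\tilde\psi)_{\rho^{(s+1)}}=\xi\rho_s\psi(x_s)\tilde\psi(x_s),
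\]
contrary to \eqref{neg}.
\end{proof}

The function \eqref{pf} has a zero between any two consecutive poles. Therefore
\begin{equation}\label{step1}
\nu(G_{s'})+\nu(Y_s)\ge\nu(U_t)-1 .
\end{equation}
Our remaining task is to show that $\nu(Y_s)\le\nu(G_s)$ for even $s$.

\subsection{The dual ensemble}
We work in $\ell^2(\rho)$, where $\top$ denotes the adjoint and $a\wedge b=ab^\top-ba^\top$. There are two orthonormal bases: the normalised indicator functions $e_i$ of the sites, and $\varphi_j=p_j/\sqrt{h_j}$. By \eqref{A} and \eqref{tri},
\begin{equation}\label{two}
\A=\sum_id_i\,e_i\wedge e_{i+1}=\sum_jb_j\,\varphi_j\wedge\varphi_{j+1},\qquad
d_i=\frac{\omega_i}{\sqrt{\rho_i\rho_{i+1}}},\quad b_j=\frac{c_j}{\sqrt{h_jh_{j+1}}} .
\end{equation}
Let $P_s$ and $K_m$ be the projections onto the spans of $e_0,\dots,e_{s-1}$ and $\varphi_0,\dots,\varphi_{m-1}$. Write $K=K_n$, and put
\[
\A_s=\A-\xi P_{s+1}\A P_{s+1},\qquad B_s=K\A_sK,\qquad C=K\A K .
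\]
Then $G_s=\Pf B_s/\Pf C$, the Pfaffians being taken on the range of $K$.

Let $s$ be even with $2\le s<M$. The operators $P_s\A P_s$ and $C$ are invertible on the ranges of $P_s$ and $K$. Denote their inverses, extended by zero, by $\epsilon$ and $S$.

The \emph{dual ensemble} is the ensemble \eqref{SE} with $s/2$ particles, the sites $\theta_0<\dots<\theta_M$, and the weights
\[
\omega_j^*=-b_j\varphi_j(x_0)\varphi_{j+1}(x_0).
\]
These are positive, since $b_j>0$ and $(-1)^jp_j(x_0)>0$. Let $G_m^*$ be the generating function of the number of its particles on the edges $j<m$.

\begin{proposition}\label{duality}
We have $G_n^*=G_s$.
\end{proposition}

\begin{proof}
By Proposition \ref{dual}, a function $f$ in the range of $P_s$ has the coefficients $\varphi_j^\top f=\varphi_j(x_0)F(\theta_j)$, where $F=\sum_{i<s}\rho_if(x_i)\pi_i$. The map $f\mapsto F$ is a bijection onto $\Pol_{s-1}$. By \eqref{two} it carries the skew form of $\A-\xi K_{m+1}\A K_{m+1}$ to minus the skew inner product with the weights $\omega^{*(m)}$. Hence
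\begin{equation}\label{Gstar}
(G_m^*)^2=\det\big(1-\xi\epsilon K_{m+1}\A K_{m+1}\big).
\end{equation}
Next we have
\begin{equation}\label{fact}
P_{s+1}\A P_{s+1}=\A\epsilon\A,\qquad K_{n+1}\A K_{n+1}=\A S\A .
\end{equation}
Indeed, both sides of the first identity are skew symmetric and supported on the range of $P_{s+1}$. Both agree with $\A$ on the range of $P_s$, which is a hyperplane there, so they are equal. The second identity is proved in the same way. Thus
\[
(G_n^*)^2=\det(1-\xi\epsilon\A S\A)=\det(1-\xi S\A\epsilon\A)=G_s^2 ,
\]
and both generating functions equal $1$ at $z=1$.
\end{proof}

Moving the end point of the dual half line by one site links the dual ensemble to the unitary one.

\begin{proposition}\label{congr}
For $(t,s')=(s,s-1)$ and for $(t,s')=(s+1,s+1)$, the polynomial $U_t-G_{s'}G^*_{n-1}$ is divisible by $Y_s$.
\end{proposition}

\begin{proof}
Put $\varphi=\varphi_{n-1}$, $b=b_{n-1}$, $d=d_{t-1}$ and $k_i=Ke_i$. By \eqref{two},
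\[
C=\A K+b\,\varphi_n\varphi^\top=K\A-b\,\varphi\varphi_n^\top .
\]
Using this, \eqref{fact} and $\varphi_n^\top\epsilon\varphi_n=0$, we find
\[
C-\xi C\epsilon C=B_s+a\wedge\varphi,\qquad a=-\xi b\,K\A\epsilon\varphi_n .
\]
By \eqref{Gstar} and the value at $z=1$, the Pfaffian of the left side is $G_{n-1}^*\Pf C$. We also have $B_{s'}=B_s-\xi d\,k_s\wedge k_{s'}$. Let $T=B_s^{-1}$, which exists for all but finitely many $z$. The identity $\Pf(B_s+f\wedge g)=(1+g^\top Tf)\Pf B_s$ gives
\begin{equation}\label{ratios}
G^*_{n-1}=G_s\,(1+\varphi^\top Ta),\qquad G_{s'}=G_s\,(1-\xi d\,k_{s'}^\top Tk_s).
\end{equation}

In operator form \eqref{key} reads $(1-\xi P_t)\A=\A_s-\xi d\,e_se_{s'}^\top$. Therefore
\[
K(1-\xi P_t)C=B_s-\xi d\,k_sk_{s'}^\top-\xi b\,KP_t\varphi_n\varphi^\top .
\]
Both $P_t\varphi_n$ and $\A\epsilon\varphi_n$ lie in the range of $P_{s+1}$, and $P_s\A\epsilon=P_s$. So they differ by a multiple of $e_s$, and for some constant $\kappa$ we have
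\[
K(1-\xi P_t)C=B_s+a\varphi^\top+k_sw^\top,\qquad w=-\xi d\,k_{s'}+\kappa\xi\varphi .
\]
On the range of $K$ the left side has determinant $U_t\det C$, while $\det B_s=G_s^2\det C$. Hence
\[
U_t=G_s^2\Big((1+\varphi^\top Ta)(1+w^\top Tk_s)-(\varphi^\top Tk_s)(w^\top Ta)\Big).
\]
By \eqref{ratios} this says that
\[
U_t-G_{s'}G^*_{n-1}=\big(G_s\,\varphi^\top Tk_s\big)\big(\kappa\xi G^*_{n-1}-G_s\,w^\top Ta\big).
\]
The entries of $G_sT$ are constant multiples of Pfaffian minors of $B_s$, so the second factor is a polynomial. By Proposition \ref{heine}, $G_sT\varphi$ is a constant multiple of $R_{N-1}$ for the weights $\omega^{(s)}$. So the first factor is a constant multiple of $Y_s$.
\end{proof}

\begin{proposition}\label{step2}
For even $s<M$ we have $\nu(Y_s)\le\nu(G_s)$.
\end{proposition}

\begin{proof}
The polynomial $Y_0$ is constant, so let $s\ge2$. Let $y$ be a negative zero of $Y_s$. By Proposition \ref{stieltjes} we can choose $t\in\{s,s+1\}$ with $U_t(y)\ne0$. The function \eqref{pf} then vanishes at $y$. It is not constant, so its derivative at $y$ is negative. By Proposition \ref{congr}, $U_t(y)=G_{s'}(y)G^*_{n-1}(y)$. Therefore
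\[
\frac{Y_s'(y)}{G^*_{n-1}(y)}=\frac{G_{s'}(y)Y_s'(y)}{U_t(y)}<0 .
\]
Thus every negative zero of $Y_s$ is simple, and $Y_s/G^*_{n-1}$ decreases through $0$ there.

Packing the particles to the right shows that
\[
\ord Y_s=\ord G^*_{n-1}=\max\big(0,\,N+s/2-1-\lfloor M/2\rfloor\big).
\]
So $Y_s/G^*_{n-1}$ is finite and positive at $0$. It must then have a pole between any two consecutive negative zeros of $Y_s$, and another between the largest one and $0$. Hence
\[
\nu(Y_s)\le\nu(G^*_{n-1})\le\nu(G^*_n)=\nu(G_s).
\]
The second inequality is Proposition \ref{real} for the dual ensemble, and the equality is Proposition \ref{duality}.
\end{proof}

\subsection{Interlacing of the spectra}\label{S53}

\begin{theorem}\label{main}
Let $(\rho,\omega)$ be classical weights on a finite or infinite lattice with at least $2N$ sites, and let $x_s$ be any site. Then the $\mu_k(s)$ in \eqref{GU} are real, and in decreasing order they satisfy
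\[
\lambda_{2k}(s)\le\mu_k(s)\le\lambda_{2k-1}(s+1),\qquad k=1,\dots,N .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{limit} we may assume that the lattice is finite. We first prove $\lambda_{2k}(t)\le\mu_k(t)$ for $0\le t\le M$. This is trivial for $t=0$, where all $\lambda_j$ vanish, and for $t=M$, where all $\mu_k$ equal $1$. If $2N=M+1$ then $\mathcal M_t=t$ and $\mathcal N_t=\lceil t/2\rceil$, and it is again clear.

In the remaining cases let $s$ be the even and $s'$ the odd member of $\{t-1,t\}$. By \eqref{step1}, Proposition \ref{step2} and Proposition \ref{real},
\[
\nu(U_t)-1\le\nu(G_{s'})+\nu(G_s)\le2\nu(G_t).
\]
So $\nu(U_t)\ge2k$ implies $\nu(G_t)\ge k$. As $v<0$ is arbitrary, $\mu_k(t)\ge\lambda_{2k}(t)$.

Now fix any site $x_s$ and reflect the lattice, $x\mapsto-x$. The weights remain classical. The two counts become $N-\mathcal N_s$ and $2N-\mathcal M_{s+1}$. So the lower bound for the reflected ensemble reads
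\[
1-\lambda_{2N+1-2k}(s+1)\le1-\mu_{N+1-k}(s).
\]
Replacing $k$ by $N+1-k$ gives the upper bound.
\end{proof}

\begin{corollary}\label{cor}
Let $\mathcal N_s'$ be an independent copy of $\mathcal N_s$. In the stochastic order,
\[
\mathcal M_s-1\ \preceq\ \mathcal N_s+\mathcal N_s'\ \preceq\ \mathcal M_{s+1}+1 .
\]
Moreover
\[
-1\le2\,\E\mathcal N_s-\E\mathcal M_s\le2,\qquad|2\Var\mathcal N_s-\Var\mathcal M_s|\le\tfrac34 .
\]
Along any sequence of classical weights, values of $N$ and sites for which $\Var\mathcal M_s\to\infty$, the variable $(2\mathcal N_s-\E\mathcal M_s)/\sqrt{2\Var\mathcal M_s}$ tends in law to a standard Gaussian.
\end{corollary}

\begin{proof}
By \eqref{GU} each count is a sum of independent Bernoulli variables. The parameters for $\mathcal N_s+\mathcal N_s'$ are $\mu_1,\mu_1,\mu_2,\mu_2,\dots$. By Theorem \ref{main}, the $j$-th of these is at least $\lambda_{j+1}(s)$ if $j<2N$, and at most $\lambda_{j-1}(s+1)$ if $j>1$. This gives the stochastic inequalities.

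Adding one site changes $KP_sK$ by a positive operator of rank one. Hence
\[
D(\tau)=2\,\#\{k:\mu_k(s)>\tau\}-\#\{j:\lambda_j(s)>\tau\}\in[-1,2].
\]
The two differences in the statement are $\int_0^1D(\tau)\,d\tau$ and $\int_0^1(1-2\tau)D(\tau)\,d\tau$, and the bounds follow. The last claim is now the central limit theorem for sums of independent Bernoulli variables.
\end{proof}

\begin{remark}
In the usual continuum limits of the Hahn, Meixner and Krawtchouk weights, $\lambda_j(s)$ and $\lambda_j(s+1)$ have the same limit. So for the Jacobi, Laguerre and Gaussian ensembles, with the weights paired as in \cite{AFNM}, we have $\lambda_{2k}\le\mu_k\le\lambda_{2k-1}$ on every half line and for every $N$. Each symplectic eigenvalue is then confined to a single gap of the unitary spectrum.
\end{remark}

\subsubsection{Examples}\label{examples}
The following examples rule out three natural strengthenings of Theorem \ref{main}.
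\begin{enumerate}
\item Krawtchouk case: both end points are needed. Take $x_i=i$, $M=4$, $N=2$, and
\[
\rho_i=\binom4ip^i(1-p)^{4-i},\qquad\omega_i=(i+1)\rho_{i+1}.
\]
The symplectic configurations $\{0,2\},\{0,3\},\{1,3\}$ have the probabilities $(1-p)^2$, $2p(1-p)$, $p^2$. The one empty site of the unitary ensemble is $i$ with probability $\binom4ip^{4-i}(1-p)^i$. Hence
\[
\mu_1(1)=1-p^2,\qquad\lambda_2(2)=1-4p^3+3p^4 .
\]
For $p<1/3$ we have $\mu_1(1)<\lambda_2(2)$. So $s$ cannot be replaced by $s+1$ in the lower bound. By reflection, $s+1$ cannot be replaced by $s$ in the upper bound.

\item Meixner case: an interior interval. Take $N=1$, $\rho_i=c^i$ and $\omega_i=(i+1)c^{i+1}$. Put $x=(1-c)i$ and let $c\to1$. The symplectic density tends to $xe^{-x}$, and the unitary density to $(1+(x-1)^2)e^{-x}$. The first is the larger for $1<x<2$. On this interval, and for $c$ near $1$, $\mu_1$ therefore exceeds $\lambda_1+\lambda_2$. This holds whether or not the end points are included.

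\item Hahn case: two intervals. Take $x_i=i$, $M=4$, $N=2$, and
\[
\rho_i=\binom9i\binom9{4-i},\qquad\omega_i=(9-i)(4-i)\rho_i ,
\]
so that $\omega$ is proportional to $(1,4,4,1)$. The number of particles on the edges $0$ and $2$ has the generating function $(2z^2+3z+2)/7$. Here the $\mu_k$ are not even real.
\end{enumerate}

\section{Concluding remarks}
The rank one formula of \cite{FL} follows from the tridiagonal action of $\A$ on the orthogonal polynomials. The operator $\A$ is also tridiagonal on the sites, and \eqref{two} puts the two properties on an equal footing. The second property accounts for the single extra term in Theorem \ref{jump}. The symmetry between the two gives Proposition \ref{duality}, and through it the interlacing.

Two questions are left open. For interior intervals the second example shows that \eqref{inter} is false, but we have not decided whether it holds after a bounded shift of the indices. Also, Corollary \ref{cor} compares the counts at one site at a time. We do not know whether a single coupling keeps $\mathcal N_s+\mathcal N_s'-\mathcal M_s$ bounded by an absolute constant at all sites, as the continuous results of \cite{FR} suggest.

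\end{document}
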